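Claude

*Autonomous unpublished manuscript*

Differential Geometry / *Géométrie différentielle*

# Wall Crossing and the Finite Symmetries of Symplectic Four-Manifolds

*Abstract –* A symplectic 4-manifold with $b_+=1$ and $b_1=0$ on which arbitrarily large finite groups act symplectically is a rational surface. The proof applies Seiberg–Witten wall crossing to each character of the group.

*Résumé –* Une variété symplectique de dimension 4 avec $b_+=1$ et $b_1=0$, sur laquelle des groupes finis arbitrairement grands agissent symplectiquement, est une surface rationnelle.

*Abridged version –* Manifolds are closed, connected and oriented, symplectic forms induce the orientation, and actions are effective. The main result is:

**Theorem 1.** *Let $X$ be a 4-manifold with $b_+=1$ and $b_1=0$ which is not diffeomorphic to a rational surface. There is a constant $C(X)$ such that every finite group of diffeomorphisms preserving some symplectic form on $X$ has order at most $C(X)$.*

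W. Chen [5] asked whether the prime orders of periodic diffeomorphisms are bounded on a 4-manifold without circle actions. He proved this for holomorphic actions. He also proved it for symplectic actions when $b_+>1$, the class $[\omega]$ is rational, and the Euler number $e$ or the signature $\sigma$ is non-zero; there the bound depends on $\omega$. The idea of bounding the order by means of invariant pseudoholomorphic curves comes from [5], [6].

Chen's argument uses a canonical curve, which need not exist when $b_+=1$. We instead count the invariant curves produced by wall crossing. The resulting bound holds for all finite groups and is independent of $\omega$. It cannot be made topological: for every prime $p\ge5$, some non-rational symplectic manifold homeomorphic to the rational elliptic surface has a symmetry of order $p$ [4, Example 4.1].

Every rational surface is diffeomorphic to a toric one. A symplectic 4-manifold with a smooth circle action having a fixed point is rational or ruled [2]. Since $e(X)>0$, Theorem 1 therefore answers Chen's question for symplectic actions with $b_+=1$, $b_1=0$:

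**Corollary 2.** *For a 4-manifold $X$ with $b_+=1$, $b_1=0$ which carries a symplectic form, the following are equivalent:*

1. *$X$ is diffeomorphic to a rational surface.*
2. *$X$ has a smooth circle action.*
3. *Finite groups of arbitrarily large order act on $X$, each preserving some symplectic form.*

The same tools extend Chen's theorem from prime orders to all finite groups. Let $K$ denote the canonical bundle or its class.

**Theorem 3.** *Let $(X,\omega)$ have $b_+>1$ and $[\omega]$ integral. The order of a finite group of symplectomorphisms with a fixed point is bounded in terms of $X$ and $K\cdot[\omega]$. If $e(X)\ne0$ or $\sigma(X)\neq0$, the fixed point is not needed.*

We do not treat actions that are merely smooth, the case $b_+=1$, $b_1>0$, or irrational classes when $b_+>1$.

---

Let a finite cyclic group $G$ act symplectically on $(X,\omega)$. The components of the fixed set $X^G$ are points and surfaces. Choose one *marked point* in each component. By the equivariant Darboux theorem, there is an invariant compatible almost complex structure $J$ which is integrable near the marked points. Near each of them there are holomorphic coordinates in which
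$$g(u,v)=(\lambda(g)u,\ \mu(g)v),$$
for characters $\lambda,\mu$ of $G$. We always use such a $J$.

A *curve* is a reduced closed $J$-holomorphic curve. A *divisor* is a possibly empty sum $\sum m_iC_i$ of irreducible curves with positive integer coefficients. Positivity of intersections and the adjunction formula hold [14]. If a curve $\Gamma$ has components of geometric genera $g_i$, then
$$\sum_i(2g_i-2)+2\sum_x\delta_x=\Gamma^2+K\cdot\Gamma. \tag{1}$$
Here $2\delta_x\ge m(m-1)$ at a point of multiplicity $m$.

At a marked point, an invariant divisor has a local equation $f$ with $f(gz)=\psi(g)f(z)$ for some character $\psi$. We call $\psi$ the *character of the divisor* at that point. It equals $\lambda^m\mu^{m'}$ for every monomial $u^mv^{m'}$ occurring in $f$.

Let $L$ be a $G$-line bundle. A *divisor of $L$* is an invariant divisor of class $c_1(L)$ whose character at each marked point $x$ is that of the fibre $L_x$. Write $n(L)$ for the multiplicity of the trivial representation in the index of the Dirac operator on $\Lambda^{0,*}\otimes L$. If $b_+=1$ and $b_1=0$, summing over all characters gives
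$$\sum_{\chi}n(L\otimes\chi)=1+\tfrac12\bigl(c_1(L)^2-K\cdot c_1(L)\bigr). \tag{2}$$

We need Taubes' theorem in the following equivariant form.

**Theorem 4** ([17], [3], [6]). *Suppose that $G$ acts trivially on $H^*(X,\mathbb R)$.*

1. *If $b_+>1$, then $K$, with its natural action, has a divisor.*
2. *Suppose that $b_+=1$, $b_1=0$, and that $K-c_1(L)$ is not the class of a divisor. If $n(L)\ge1$, then $L$ has a divisor. If $n(L)\geq2$, it has one through any given point with trivial stabilizer.*

We recall how this follows from the cited results, and then check the condition on characters. Invariant solutions of the Seiberg–Witten equations are solutions on the orbifold $X/G$. In the first case, the orbifold invariant of $K$ is $\pm1$.

In the second case the moduli space has dimension $2n(L)-2$. The invariants of the two chambers differ by $\pm1$, since the link of the unique reducible solution is $\mathbb{CP}^{n(L)-1}$ ([9]; for orbifolds, [3]). Up to sign, these are the invariants of $L$ and of $K\otimes L^{-1}$ in Taubes' chamber. The latter vanishes by hypothesis, so the former is $\pm1$.

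Thus Taubes' equations have invariant solutions $(A_r,\alpha_r,\beta_r)$ for $r\to\infty$, where $\alpha_r$ is a section of $L$. If $n(L)\ge2$, we may require $\alpha_r$ to vanish at the given point. By [17], along a subsequence:

- the forms $\frac{i}{2\pi}F_{A_r}$ converge as currents to a divisor $D=\sum m_iC_i$;
- the zero sets of $\alpha_r$ converge to the support of $D$;
- $|\alpha_r|\to1$ and $\nabla_{A_r}\alpha_r\to0$ locally uniformly off $D$.

In particular $D$ is invariant, and for large $r$ the section $\alpha_r$ winds $m_i$ times around $C_i$.

Take a small round sphere about a marked point $x$, and let $U$ be the complement in it of an invariant tubular neighbourhood of the link of $D$. Identify $L$ equivariantly with the constant bundle $L_x$ near $x$, and let $f$ be the local equation of $D$. The function $\alpha_r/f$ has winding number zero on every meridian, so it equals $e^h$ on $U$. For $g\in G$, the difference $h\circ g-h$ is a constant whose exponential is the ratio of the two characters at $g$. Since $g$ has finite order, this constant is zero. So $D$ is a divisor of $L$.

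Two lemmas follow, neither of which involves the group. Call a class *nef* if it is non-negative on every curve. The first lemma is the reason that $C(X)$ does not depend on $\omega$.

**Lemma 5.** *Let $(X,\omega)$ be minimal and non-rational, with $b_+=1$, $b_1=0$, and let $J$ be compatible. Let $d\geq0$ be the divisibility of $K$ in $H=H^2(X,\mathbb Z)/\mathrm{torsion}$. Then $K$ is nef, and there is $A\in H$ with $A^2>0$, $K\cdot A\ge0$ and*
$$A\cdot C\ \ge\ \max(1,\,K\cdot C)\qquad\text{for every irreducible curve }C.$$
*Moreover $A^2$ and $K\cdot A$ are bounded in terms of $d$ alone.*

**Proof:** By Liu's theorems [12], $K^2\ge0$ and $K\cdot[\omega]\ge0$. So $b_2=10-K^2\le10$, and $K$ lies in the closed forward cone
$$\mathcal K=\{w\mid w^2\ge0,\ w\cdot[\omega]\ge0\}.$$
Any two elements of $\mathcal K$ pair non-negatively. Hence $K\cdot C\ge0$ if $C^2\ge0$. If $C^2<0$, the same inequality follows from (1) and minimality. By (1) we always have $C^2\ge-2-K\cdot C$, and a curve with $C^2<0=K\cdot C$ is a $(-2)$-sphere.

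We first find $B\in\mathcal K\cap H$ such that $B^2>0$, $B-K$ is nef, and $B^2$ and $K\cdot B$ are bounded.

If $K^2>0$, take $B=K$.

If $K=0$ in $H$, the lattice is even and unimodular of signature $(1,9)$. Let $B$ have least area among the classes of square $2$ in $\mathcal K$. If $B$ were negative on a $(-2)$-sphere, reflection in that sphere would lower its area. All other irreducible curves lie in $\mathcal K$. So $B$ is nef.

Otherwise $K=dF$ with $d>0$, $F$ primitive and $F^2=0$. There are classes $E$ with $E\cdot F=1$. They satisfy $E^2\equiv d \pmod 2$, so by adding a multiple of $F$ we can arrange $E^2=d$. Among these classes, which lie in $\mathcal K$, choose $E$ of least area. As before, $E$ is non-negative on $(-2)$-spheres, and hence on all curves orthogonal to $F$.

Since $F$ is nef and $F\cdot(K-E)=-1$, the class $K-E$ contains no divisor. By (2) and Theorem 4 for the trivial group, $E$ contains one. This divisor has exactly one component $C_0$ that is not orthogonal to $F$, and $C_0$ has multiplicity one and $F\cdot C_0=1$. Then $E\cdot C_0\ge C_0^2\ge-2-d$. So $E+(d+2)F$ is nef, and we take $B=E+(2d+2)F$.

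It remains to make $B$ positive on every curve. The irreducible curves $C_i$ with $B\cdot C_i=0$ are $(-2)$-spheres in the negative definite space $B^\perp$. They have positive area and non-negative mutual intersections, so they are linearly independent. There are at most nine of them, and their intersection matrix has finitely many possible values. Hence some integral combination $Z$ of them, with $Z^2$ bounded, has $Z\cdot C_i<0$ for all $i$.

For any other irreducible $C$, put $\beta=B\cdot C\ge\max(1,K\cdot C)$. The projection of $C$ to $B^\perp$ has square of absolute value
$$\beta^2/B^2-C^2\le\beta^2+\beta+2\le4\beta^2.$$
So $|Z\cdot C|\le2\beta\sqrt{|Z^2|}$. We take $A=tB-Z$ with $t=\lceil 2\sqrt{|Z^2|}\,\rceil+1$. ∎

An invariant $J$ is not generic, so the next lemma is needed for arbitrary $J$.

**Lemma 6.** *If $K$ is nef, the irreducible curves of geometric genus $0$ cover a set of measure zero.*

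**Proof:** Let $\phi:S^2\to X$ be a simple $J$-holomorphic map, with linearized operator $D_\phi$. The image of $d\phi$ lies in a line subbundle $T\subset\phi^*TX$ of degree at least $2$, and $D_\phi$ induces a real Cauchy–Riemann operator on $\phi^*TX/T$ [8]. This quotient has negative degree, so the induced operator is injective. Thus every element of $\ker D_\phi$ is a section of $T$.

Let $\mathcal M_l$ be the space of such maps with $\dim\ker D_\phi=l$. By the Kuranishi construction, $\mathcal M_l$ is locally contained in an $l$-dimensional manifold $P$ of smooth maps, with $\ker D_\phi\subset T_\phi P$ for every $J$-holomorphic $\phi\in P$. On $P\cap\mathcal M_l$ this inclusion is an equality.

The evaluation map $P\times S^2\to X$ therefore has rank at most $2$ on $(P\cap\mathcal M_l)\times S^2$. By Sard's theorem the image of this set has measure zero. Countably many such sets cover all the $\mathcal M_l$. ∎

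**Proof of Theorem 1:** We proceed in five parts. "Bounded" means bounded in terms of the smooth manifold $X$.

**i) Reductions.** Since $e(X)\ne0$, every finite group of diffeomorphisms has an abelian subgroup of bounded index [15]. The rank of this subgroup is bounded [13]. So it suffices to bound the order of a cyclic symplectic group $G$. By Minkowski's theorem we may assume that $G$ acts trivially on $H^*(X,\mathbb Z)$.

An exceptional class of least area is represented by an embedded sphere for every compatible $J$ [16]. For invariant $J$ this sphere is invariant, and can be blown down equivariantly. Repeating this gives an action on the minimal model.

The divisibility $d$ for the minimal model depends only on $X$. Indeed, $K$ is unique up to sign and diffeomorphism [11]. The canonical class of the minimal model is the projection of $K$ orthogonal to the classes of all smoothly embedded $(-1)$-spheres [10].

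So assume that $X$ is minimal. Let $c$ be a large constant, to be fixed in terms of $X$.

**Claim:** If $|G|$ is large enough in terms of $X$ and $c$, then $G$ has a subgroup of order greater than $c$ for which
$$\text{every orbit with at most } c \text{ points is a fixed point.} \tag{$*$}$$

If a prime $p>c$ divides $|G|$, take the subgroup of order $p$. Otherwise $G$ contains subgroups $G_1\subset\dots\subset G_r$ with $|G_i|=p^i$ and $r$ large.

By Smith theory each $X^{G_i}$ has at most $b$ components, with $b$ bounded. When a fixed set grows, the pair (number of surfaces, number of isolated points) increases lexicographically. So there are at most $(b+1)^2$ distinct sets $X^{G_i}$. Hence $X^{G_j}=X^{G_i}$ for some $j<i$ with $p^{i-j}>c$. Then $G_i$ satisfies $(*)$, which proves the claim.

Replace $G$ by this subgroup and choose $J$. We derive a contradiction for $c$ large.

**ii) Bounds on curves.** Take $A$ from Lemma 5. Put $a=A^2$ and $\deg\Gamma=A\cdot\Gamma$.

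A curve $\Gamma$ of degree $\ell$ has at most $\ell$ components. It satisfies $K\cdot\Gamma\le \ell$, and also $\Gamma^2\le \ell^2$ because $b_+=1$. By (1),
$$\sum g_i+\sum\delta_x\le2\ell^2. \tag{3}$$
If $\Gamma$ is irreducible, a point of multiplicity $m$ has $m(m-1)\le \ell^2+\ell+2$, so $m\le2\ell$. Therefore
$$\text{a divisor of class } kA \text{ has multiplicity at most } 2ka \text{ at every point.} \tag{4}$$

The class $A$ is the Chern class of a $G$-line bundle $L$. To see this, choose a connection with invariant curvature. Since $b_1=0$, it is unique up to gauge, so a generator of $G$ lifts to a connection-preserving map. The $|G|$-th power of this lift is a constant, which rescaling the lift makes equal to $1$.

**iii) Many characters have divisors.** Fix an integer $k>2K\cdot A$. The class $K-kA$ has negative degree, so Theorem 4 applies to every $L^k\otimes\chi$. We show that, if $c$ is large in terms of $k$ and $a$,
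$$n(L^k\otimes\chi)\le1\quad\text{for all }\chi. \tag{5}$$

Suppose this fails for some $\chi$, and fix one divisor $D$ of $L^k\otimes\chi$. Let $y\notin D$ have trivial stabilizer. There is an invariant divisor $D_y$ of class $kA$ with a component $C_y$ through $y$.

The union $\Gamma_y$ of the translates of $C_y$ has no component in common with $D$, and
$$0<\Gamma_y\cdot D=k\deg\Gamma_y\le k^2a.$$
The invariant set $\Gamma_y\cap D$ is thus non-empty and has at most $k^2a$ points. By $(*)$ it consists of fixed points.

By (4), a branch of $C_y$ at such a point is preserved by a subgroup of index at most $2ka$. This subgroup acts on the normalization of $C_y$ with a fixed point. It acts faithfully, because $y$ has trivial stabilizer.

A finite cyclic group acting faithfully, with a fixed point, on a Riemann surface of genus $g\ge1$ has order at most $4g+2$ (Wiman's bound). By (3), $C_y$ must therefore have genus $0$ when $c$ is large. As this holds for almost every $y$, it contradicts Lemma 6. This proves (5).

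By (2), $\sum_\chi n(L^k\otimes\chi)\ge k^2/4$. So at least $k^2/4$ characters have $n(L^k\otimes\chi)=1$. Theorem 4 now gives:

$(**)$ *There are $\lceil k^2/4\rceil$ invariant divisors of class $kA$ whose characters at each marked point are pairwise distinct.*

**iv) The tangent characters satisfy no short relation.** Suppose that $\lambda^p\mu^q=1$ at a marked point, with $h=\max(|p|,|q|)>0$.

By (4), each character in $(**)$ has the form $\lambda^m\mu^{m'}$ with $(m,m')\in[0,2ka]^2$. Translating by $(p,q)$, we may assume that $(m+p,m'+q)$ lies outside this square. There are at most $2h(2ka+1)\le6hka$ such pairs. Hence $k^2/4\le 6hka$, that is,
$$h\ge k/(24a). \tag{6}$$

Now fix bounded integers
$$k_1>\max(12a,\,2K\cdot A),\qquad \ell=k_1^3a,\qquad k_2>24a(4\ell^2+1).$$
Choose $c>8\ell^2+2$ so large that part iii) applies to both $k_1$ and $k_2$. By Lemma 5, $c$ can be chosen in terms of $X$ alone.

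Applying (6) with $k=k_2$, we see that no marked point has a relation with $h\le4\ell^2+1$. In particular $\lambda\ne1$ and $\mu\neq1$. So all fixed points are isolated, and all are marked. Fixed points do exist, since the Lefschetz number of a generator is $e(X)>0$.

**v) A cycle of rational curves.** Let $D_j$ be the divisors in $(**)$ for $k=k_1$, and let $\Gamma$ be the union of their supports. Then $\deg\Gamma\le \ell$. By (3), $\Gamma$ has at most $2\ell^2$ singular points. By $(*)$ they are all fixed.

Conversely, let $x$ be a fixed point. If $\Gamma$ missed $x$ or were smooth at $x$, the character of $D_j$ at $x$ would be determined by its multiplicity there. By (4), this would allow at most $2k_1a+1<k_1^2/4$ characters. So $\Gamma$ is singular at $x$.

Let $f$ be a local equation of $\Gamma$ at $x$ which transforms by a character. Its Milnor number satisfies $\nu\le2\delta_x\le4\ell^2$. By the finite determinacy theorem [7], $f$ is equivalent to its Taylor polynomial of degree $\nu+1$.

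By part iv), distinct monomials of degree at most $\nu+1$ have distinct characters. So this Taylor polynomial is a multiple of a single monomial. The only monomial with an isolated critical point at the origin is $uv$. Thus $x$ is a node of $\Gamma$. Its two branches are tangent to the axes, so each is invariant.

The curve $\Gamma$ is connected. Otherwise $D_1$, which is positive on every curve, would split as $D'+D''$ with disjoint non-empty supports. Then $D'^2=D'\cdot D_1>0$, $D''^2>0$ and $D'\cdot D''=0$, contrary to $b_+=1$.

Consequently every component $C$ of $\Gamma$ passes through a node and is invariant, and $G$ acts on its normalization with a fixed point. By $(*)$, a general orbit on $C$ has more than $c$ points. By (3) and Wiman's bound, the normalization is a sphere. So $G$ fixes exactly two of its points, and these are precisely the points lying over nodes of $\Gamma$.

If $C$ itself has $\delta$ nodes, it follows that
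$$K\cdot C+C^2=2\delta-2,\qquad C\cdot(\Gamma-C)=2-2\delta.$$
Hence $(K+\Gamma)\cdot C=0$ for every component $C$. Since $D_1$ is supported on $\Gamma$,
$$0=(K+\Gamma)\cdot D_1=k_1\,(K\cdot A+\deg\Gamma)>0.$$
This contradiction proves Theorem 1. ∎

**Proof of Theorem 3:** A finite group fixing a point embeds in $U(2)$, so its order is bounded once the orders of its elements are. If $e\ne0$ or $\sigma\ne0$, the same holds for all finite groups by [13], [15]. In that case every homologically trivial element has a fixed point, by the Lefschetz and $G$-signature theorems.

It therefore suffices to treat a homologically trivial cyclic group $G$ fixing a point $x$. We blow down as in part i). This keeps $[\omega]$ integral and does not increase $K\cdot[\omega]$.

Let $\sum m_iC_i$ be a divisor of $K$, given by Theorem 4. By integrality, $\sum m_i\le K\cdot[\omega]$. Positivity of intersections, (1) and minimality give $K\cdot C_i\ge0$. Hence
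$$m_iC_i^2\le K\cdot C_i\le K^2.$$
By (1), the divisor has multiplicity at most $(K^2+2)\,K\cdot[\omega]$ at every point. Let $M$ be this number plus one.

The fibre of $K$ at a marked point has character $(\lambda\mu)^{-1}$. So at every marked point
$$\lambda^{p}\mu^{q}=1\quad\text{for some } 1\le p,q\le M. \tag{7}$$
The same argument applies to every subgroup of $G$.

By (7) at $x$, a subgroup of index at most $M$ acts on $T_xX$ through a circle $t\mapsto(t^{q},t^{-p})$ with coprime $1\le p,q\le M$. Let $n$ be its order, and assume $n\ge\pi M$. It has a generator $g$ with rotation angles $(2\pi q/n,\,-2\pi p/n)$ at $x$.

Apply (7) to $\langle g\rangle$. A fixed surface would force $n\le M$. So $g$ has only isolated fixed points, and there are $e(X)$ of them. Let $\theta_y,\theta'_y\in(-\pi,\pi]$ be the rotation angles at a fixed point $y$. They have absolute value at least $2\pi/n$. The $G$-signature theorem [1] reads
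$$\sigma(X)=-\sum_y\cot\frac{\theta_y}2\,\cot\frac{\theta'_y}2 .$$

If both angles at $y$ have absolute value less than $\pi/M$, then (7) forces them to have opposite signs, and $y$ contributes positively. Otherwise the contribution of $y$ has absolute value at most $Mn$. The point $x$ contributes at least $n^2/(2\pi M)^2$. Therefore
$$\sigma(X)\ \ge\ \frac{n^2}{(2\pi M)^2}-e(X)\,Mn .$$
This bounds $n$, and with it $|G|\le Mn$. ∎
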